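# A short proof that reachability in two-dimensional VASS is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that reachability in two-dimensional vector addition systems with states is PSPACE-complete. The upper bound rests on three elementary lemmas. It uses no flattening theorem, no theory of one-counter automata and no bounds from integer programming. The same argument gives the stronger known result that shortest runs have pseudo-polynomial length.

## 1. Introduction

A *2-VASS* is a finite set $Q$ of states with a finite set of transitions $T\subseteq Q\times\mathbb Z^2\times Q$. The *effect* of a walk in this graph is the sum of its vectors. A *configuration* $q(z)$ consists of a state $q$ and counter values $z\in\mathbb N^2$. A *run* follows a walk from a configuration, adding the vectors to the counters, which must stay in $\mathbb N^2$. The *reachability problem* asks whether there is a run from $p(u)$ to $q(v)$.

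**Theorem A.** *Reachability in 2-VASS, with numbers in binary, is PSPACE-complete.*

We obtain the upper bound from the following statement.

**Theorem B.** *Let $M\ge1$ bound the absolute values of all numbers in $T$, $u$ and $v$. If there is a run from $p(u)$ to $q(v)$, then there is one of length $(|Q|+M)^{O(1)}$.*

### Previous proofs

Hopcroft and Pansiot [7] proved decidability. Theorem A is the main theorem of Blondin, Finkel, Göller, Haase and McKenzie [1], who derive hardness from a theorem of Fearnley and Jurdziński [6]. I know of two routes to the upper bound designed for dimension two.

* **Flattening** [1], after Leroux and Sutre [8]. Runs are captured by linear path schemes with $O(|Q|^2)$ cycles, and integer programming bounds are applied to these. The construction needs a long case analysis of planar linear sets, a normal form for one-counter runs [10], and a gluing argument that controls the number of cycles.
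* **The thin/thick dichotomy** of Czerwiński, Lasota, Löding and Piórkowski [3]. Runs are classified using belts and sequential cones, and each class is shortened by a separate argument.

Both give length bounds exponential in $|Q|$. Theorem B is due to Englert, Lazić and Totzke [5]. They start from the flattening theorem and add six lemmas and a chain of geometric shortening theorems. The journal article [2] combines [1] and [5]. Two recent preprints [11, 12], whose full texts I have not seen, announce PSPACE-completeness for the harder case of dimension three.

### What is new

Theorems A and B are known. The contribution is the proof, which simplifies the earlier work in three ways.

1. Any closed walk can be replaced by a nearly straight one (Lemma 1). The proof is one exchange of cycles followed by an even distribution of them. It replaces both the planar case analysis and the one-counter theory in [1].
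2. One greedy pass turns a run into a polygon (Section 5). There is no need to keep the number of cycles polynomial in $|Q|$.
3. The polygon is shrunk (Lemma 3) using the fact that the extreme rays of a suitable cone have at most six nonzero entries (Lemma 2). This replaces both the integer programming in [1] and the geometric analysis in [5].

Several ideas are inherited. Treating the strips along the axes separately from closed walks between large configurations comes from [8, 1]. Shortening on both sides of the highest point near an axis is the strategy of [5], which extends hill cutting [10]. That block structure forces small supports is familiar from $n$-fold integer programming [4]. The hardness proof is a condensed form of the counter-stack idea of [6].

The only outside results used are Cramer's rule, the textbook fact on cones stated in Section 3, Savitch's theorem, and the PSPACE-hardness of quantified Boolean formulas.

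**Notation.** Norms $\|\cdot\|$ and distances are in the maximum norm. Vectors are compared coordinatewise. For $k\in\mathbb N^d$, $|k|$ is the sum of its entries. For $C\subseteq\mathbb Z^2$, $\mathbb NC$ is the set of nonnegative integer combinations of $C$. A 2-VASS is *unit* if all its vectors lie in $\{-1,0,1\}^2$.

## 2. Closed walks can be straightened

Put $W(n)=100n^6$. In this section walks are not subject to any nonnegativity condition.

**Lemma 1.** *Let $\gamma$ be a closed walk at state $q$ in a unit 2-VASS with $n$ states. There are a vector $b\in\mathbb Z^2$ and a set $C\subseteq\mathbb Z^2$, all of norm at most $n^2$, such that:*

* *the effect of $\gamma$ lies in $b+\mathbb NC$;*
* *every $v\in b+\mathbb NC$ is the effect of a closed walk at $q$ which, started at $0$, stays within distance $W(n)$ of the segment $[0,v]$.*

**Proof.** Cut $\gamma$ at the first visit to each state, obtaining at most $n$ pieces. While a piece has at least $n$ transitions, delete from it a cycle of length at most $n$. What remains is a closed walk $\sigma$ at $q$, of length at most $n^2$, that still visits every state of $\gamma$. So any number of copies of the deleted cycles can be inserted into $\sigma$.

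Let $b$ be the effect of $\sigma$, and let $C$ be the set of nonzero effects of deleted cycles. The first claim holds. The vectors in $C$ have norm at most $n$, so there are at most $8n^2$ of them. If $C$ is empty, $\sigma$ proves the second claim, so assume it is not.

Write $v=b+\sum_{c\in C}k_cc$ with $k_c\in\mathbb N$ and $\sum k_c$ minimal. Choose $a\in C$ with $k_a$ largest. Call $c\in C$, and a cycle with effect $c$, *forward* if $c$ is a positive multiple of $a$.

*Step 1: exchange cycles for copies of $\sigma$.* We find integers $R\ge1$ and $k'_c\ge0$ with

$$v=Rb+\sum_{c\in C}k'_cc,\qquad k'_c\le 4n^3R\ \text{ unless $c$ is forward.}\tag{1}$$

If $c$ is a negative multiple of $a$, then $k_c<n$. Otherwise we could subtract the relation $\|c\|a+\|a\|c=0$, contradicting minimality. So if all of $C$ is parallel to $a$, we take $R=1$ and $k'=k$.

Otherwise, among the vectors of $C$ not parallel to $a$, let $a'$ have the largest coefficient $\mu=k_{a'}\le k_a$. By Cramer's rule,

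$$\delta b=\alpha a+\alpha'a'\quad\text{for integers }\ \delta\ge1,\ \ |\alpha|,|\alpha'|\le2n^3 .$$

Let $j=\lfloor\mu/(2n^3)\rfloor$. Put $R=1+j\delta$, $k'_a=k_a-j\alpha$ and $k'_{a'}=\mu-j\alpha'$, and keep the other coefficients. Then $k'_a\ge0$, $0\le k'_{a'}\le2\mu$ and $\mu<2n^3R$. This gives (1).

*Step 2: distribute the cycles evenly.* Walk $R$ rounds. Round $i$ is $\sigma$ with $\lfloor ik'_c/R\rfloor-\lfloor(i-1)k'_c/R\rfloor$ cycles of effect $c$ inserted, for each $c\in C$. The total effect is $v$. After $i$ rounds the position is within $8n^2\cdot n$ of $(i/R)v$.

By (1), in any prefix of a round, the number of transitions outside completed forward cycles is at most

$$n^2+8n^2\cdot4n^3\cdot n+n\le34n^6 .$$

So the prefix has effect $ta+w$, where $\|w\|\le34n^6$ and the scalar $t\ge0$ never decreases during the round. Hence the round stays within $68n^6$ of the segment joining its own endpoints. Finally, $68n^6+8n^3\le W(n)$. ∎

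## 3. A small vector that imitates a large one

We use the following standard fact [9, Chapters 7 and 8]. Let $P\subseteq\mathbb R_{\ge0}^d$ be a cone defined by finitely many homogeneous linear inequalities. Then every point of $P$ is a sum of at most $d$ points on extreme rays. Moreover, the inequalities that are tight on an extreme ray, read as equations, define a line.

**Lemma 2.** *Let $N\ge1$ and $\kappa=720N^5$. Let $F$ be a finite list of linear forms in $d$ variables, with integer coefficients of absolute value at most $N$. Suppose that, once two of the forms are set aside, no variable occurs in more than one form.*

*Let $B\ge0$ and $k\in\mathbb N^d$ with $|k|>\kappa dB$. Then there is $\lambda\in\mathbb N^d$ with $0<|\lambda|\le\kappa$ such that:*

* *$\lambda_j=0$ whenever $k_j\le B$;*
* *$f(\lambda)\le0$ whenever $f\in F\cup-F$ and $f(k)\le B$.*

In particular, for $f\in F$, if $|f(k)|\le B$ then $f(\lambda)=0$.

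**Proof.** Change signs so that $f(k)\ge0$ for all $f\in F$. Then $k$ lies in the cone

$$P=\{w\in\mathbb R^d_{\ge0}: f(w)\ge0\text{ for all }f\in F\}.$$

Consider an extreme ray of $P$, with support $S$. The forms of $F$ that vanish on the ray have rank $|S|-1$ when restricted to the variables in $S$. Each of them that involves a variable of $S$ involves at least two, since it vanishes on the ray. Apart from two forms, they share no variables. Hence

$$|S|-1\le2+|S|/2,\qquad\text{that is,}\qquad|S|\le6 .$$

By Cramer's rule, the ray is spanned by a vector in $\mathbb N^d$ whose nonzero entries are, up to sign, minors of order at most $5$. These entries sum to at most $6\cdot5!\,N^5=\kappa$.

Write $k$ as a nonnegative combination of at most $d$ such vectors. Since $|k|>\kappa dB$, one of them, $\lambda$, has a coefficient $\alpha>B$. Let $f$ be a coordinate function or a member of $F$. It is nonnegative on $P$, so $0\le\alpha f(\lambda)\le f(k)$. If $f(k)\le B$, the integer $f(\lambda)$ must be $0$. For $f\in-F$ we have $f(\lambda)\le0$ in any case. ∎

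## 4. Polygons can be shrunk

**Lemma 3.** *Let $1\le m\le N$. For $1\le i\le m$, let $b_i\in\mathbb Z^2$, $C_i\subseteq\mathbb Z^2$ and $\ell_i\in\mathbb N^2$, with all vectors of norm at most $N$. Call $z_0,\dots,z_m$ a* polygon *if*

$$z_0=z_m=0,\qquad z_i-z_{i-1}\in b_i+\mathbb NC_i,\qquad z_i\ge\ell_i\qquad(1\le i\le m).$$

*If there is a polygon, then there is one whose vertices have norm $O(N^{30})$.*

**Proof.** Give side $i$ one variable for the coefficient of each $c\in C_i$, and one more for the coefficient of $b_i$. There are $d\le10N^3$ variables in all. For $w\in\mathbb Z^d$, let

$$Z_i(w)=(X_i(w),Y_i(w))$$

be the sum of the vectors of sides $1,\dots,i$, taken with coefficients $w$. For $i<j$, the forms $X_j-X_i$ and $Y_j-Y_i$ involve only variables of sides $i+1,\dots,j$.

Every polygon has the form $z_i=Z_i(k)$, where $k\in\mathbb N^d$ gives each $b_i$ the coefficient $1$. Choose a polygon and such a $k$ with $|k|$ minimal, and write $z_i=(x_i,y_i)$. With $\kappa$ as in Lemma 2, put

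$$K=2N\kappa^2,\qquad B=N(K+1),\qquad H=B+N\kappa dB .$$

A *cut* is a nonzero $\lambda\in\mathbb N^d$ such that $\lambda_j=0$ whenever $k_j\le B$. It is *safe at $i$* if

$$x_i\le B\Rightarrow X_i(\lambda)\le0\qquad\text{and}\qquad y_i\le B\Rightarrow Y_i(\lambda)\le0 .$$

Minimality of $k$ implies:

> $(*)$ No cut $\lambda$ with $|\lambda|\le K$ and $Z_m(\lambda)=0$ is safe at every index.

Indeed, $k-\lambda$ would again describe a polygon. Its entries are nonnegative, and the coefficients of the $b_i$ are still $1$. A vertex coordinate that was at most $B$ does not decrease. Any other coordinate drops by at most $NK$, and so stays above $N$.

*Step 1: vertices near an axis.* We show that $x_i\le B$ implies $y_i\le H$. Among the indices with $x_t\le B$, choose $t$ with $y_t$ largest, and suppose that $y_t>H$.

Let $s$ be the last index before $t$ with $y_s\le B$. Let $r$ be the last index in $[0,s]$ with $x_r\le B$. Both exist because $z_0=0$. Thus on $(r,s]$ only $y_i$ can be at most $B$, and on $(s,t]$ only $x_i$ can.

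Apply Lemma 2 to the variables of sides $r+1,\dots,t$, with these forms:

1. $X_t-X_r$ and $Y_t-Y_r$;
2. $Y_j-Y_i$, for consecutive members $i<j$ of $\{r\}\cup\{h\in(r,s]:y_h\le B\}$;
3. $X_j-X_i$, for consecutive members $i<j$ of $\{h\in(s,t]:x_h\le B\}$.

The forms in items 2 and 3 involve pairwise disjoint sets of sides. The entries of $k$ on sides $r+1,\dots,t$ sum to at least $(y_t-y_s)/N>\kappa dB$. So the lemma applies. Extending its output by zeros, we get a cut $\lambda$ with $|\lambda|\le\kappa$ and $Z_i(\lambda)=0$ for $i\le r$. The three groups of forms give the following.

1. We have $|x_t-x_r|\le B$, and $y_r-y_t\le0$ by the choice of $t$. So $Z_t(\lambda)=(0,g)$ with $0\le g\le N\kappa$.
2. Here $y_j-y_i\le B$, so $Y_j(\lambda)\le Y_i(\lambda)$. Hence all these values are at most $Y_r(\lambda)=0$.
3. Here $|x_j-x_i|\le B$, so $X_j(\lambda)=X_i(\lambda)$. Hence all these values equal $X_t(\lambda)=0$.

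Thus $\lambda$ is safe at every $i\le t$.

Now traverse the polygon backwards, with all vectors negated. This keeps $k$ and the vertices, and replaces $Z_i$ by $Z'_i=Z_i-Z_m$. The same argument gives a cut $\lambda'$ supported on the sides after $t$, with $|\lambda'|\le\kappa$ and $Z'_t(\lambda')=(0,g')$, where $0\le g'\le N\kappa$. It is safe at every $i\ge t$, with $Z'_i$ in place of $Z_i$.

Let $(\alpha,\alpha')=(g',g)$, or $(1,1)$ if $g=g'=0$. Then $\nu=\alpha\lambda+\alpha'\lambda'$ is a cut with $|\nu|\le K$ and $Z_m(\nu)=(0,\alpha g-\alpha'g')=0$. Moreover,

$$Z_i(\nu)=\alpha Z_i(\lambda)\quad(i\le t),\qquad Z_i(\nu)=\alpha'Z'_i(\lambda')\quad(i\ge t).$$

So $\nu$ is safe at every index, contradicting $(*)$.

*Step 2: the other vertices.* Call $i$ *low* if $\min(x_i,y_i)\le B$. The indices $0$ and $m$ are low. By Step 1 and its mirror image, $\|z_i\|\le H$ for every low $i$.

Let $r<t$ be consecutive low indices. Suppose the entries of $k$ on sides $r+1,\dots,t$ sum to more than $\kappa dH$. Apply Lemma 2 to these variables and the two forms $X_t-X_r$ and $Y_t-Y_r$, with $H$ in place of $B$. Both forms have absolute value at most $H$ at $k$. So we get a cut $\lambda$ with $|\lambda|\le\kappa$ and $Z_i(\lambda)=0$ for all $i\le r$ and all $i\ge t$. No index strictly between $r$ and $t$ is low, so $\lambda$ is safe everywhere. This contradicts $(*)$.

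Hence every vertex has norm at most $H+N\kappa dH=O(N^{30})$. ∎

## 5. Proof of Theorem B

**Normalisation.** Add a new initial state with a transition of effect $u$ to $p$, and a new final state with a transition of effect $-v$ from $q$. Replace each transition by a path of $M$ unit transitions along which each counter is monotone. This preserves reachability. Since $|T|\le|Q|^2(2M+1)^2$, the resulting unit 2-VASS $V$ has $n=(|Q|+M)^{O(1)}$ states.

Fix a run $\rho$ of $V$ from the initial to the final state that starts and ends with counters $0$ and repeats no configuration. It suffices to find a run with the same ends whose counters are bounded by $n^{O(1)}$. Deleting repeated configurations from that run leaves one of length $n^{O(1)}$.

**Cutting the run.** Put $D=W(n)$ and $E=W(nD)>D$. Partition $\mathbb N^2$ into four regions:

* the *interior*, where $x,y\ge D$;
* the *vertical strip*, where $x<D$ and $y\ge E$;
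* the *horizontal strip*, where $y<D$ and $x\ge E$;
* the *corner*, which is the rest and lies in $[0,E)^2$.

No single transition leads from one strip to the other.

Call a contiguous part of $\rho$ a *loop* if it starts and ends in the same state and one of the following holds:

* both its ends are in the interior, with no condition on what happens between them;
* it lies entirely in one strip, and the counter that is below $D$ has the same value at both ends.

Parse $\rho$ greedily in stages. In each stage take the longest loop starting at the current position, if there is one, and then one transition, if any remains.

At most $nE^2$ stages start in the corner. Stages that start in the interior start in distinct states, since the loops are longest, so there are at most $n$ of them. Now consider a block of consecutive stages that start in strips. From the first of these starting points to the last, $\rho$ stays in a single strip. Again because the loops are longest, these starting points differ in the state or in the small counter. So the block has at most $nD$ stages.

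The first stage starts in the corner. Therefore $\rho$ is a concatenation of

$$m\le N:=2(n+nE^2)(1+nD)=n^{O(1)}$$

pieces, each a loop or a single transition. Let $q_0(z_0),\dots,q_m(z_m)$ be the configurations at their ends.

**The polygon.** Define $b_i$ and $C_i$ according to the type of piece $i$.

* For a single transition, $b_i$ is its vector and $C_i=\emptyset$.
* For an interior loop, apply Lemma 1 in $V$.
* For a loop in the vertical strip, apply Lemma 1 in the unit 2-VASS with states $Q_V\times\{0,\dots,D-1\}$, where $Q_V$ is the state set of $V$. This system copies the transitions of $V$ and also tracks the first counter in its state. The loop is a closed walk in it. The horizontal strip is symmetric.

Let $\ell_i$ be the coordinatewise minimum of $z_i$ and $(E,E)$. All these data have norm at most $N$, and $z_0,\dots,z_m$ is a polygon for them. Lemma 3 gives a polygon $z'_0,\dots,z'_m$ with vertices of norm $O(N^{30})$.

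**Back to a run.** We join $q_{i-1}(z'_{i-1})$ to $q_i(z'_i)$ for each $i$. A single transition can be kept, because both new ends lie in $\mathbb N^2$. For a loop, use the walk of effect $z'_i-z'_{i-1}$ given by Lemma 1. It keeps the counters nonnegative:

* For an interior loop, both new ends are at least $(D,D)$, and the walk stays within $D$ of the segment between them.
* For a loop in the vertical strip whose ends had first counter $x$, both new ends are at least $(x,E)$. The tracking in the states keeps the first counter nonnegative when it starts at $x$, and hence also when it starts higher. The walk stays within $E$ of the segment between its ends, so the second counter is nonnegative too. The horizontal strip is symmetric.

The concatenation is a run with the same ends as $\rho$. Its counters are at most $O(N^{30})+E=n^{O(1)}$. ∎

## 6. Proof of Theorem A

### Membership

By Theorem B it suffices to search for runs whose length and counters are at most $(|Q|+M)^{O(1)}$. Guess such a run one step at a time, storing only the current configuration and a step count. This takes polynomial space, and Savitch's theorem removes the nondeterminism. For unary input the same algorithm uses logarithmic space, which also recovers the NL upper bound of [5].

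### Hardness

One can simply cite [6] here, as [1] does. For completeness we give a direct reduction.

Let $\Phi=\mathsf Q_1\xi_1\cdots\mathsf Q_h\xi_h\,\varphi$ be a quantified Boolean formula, where $\varphi$ is a conjunction of $e\ge1$ clauses. We first build a nondeterministic program with registers over $\mathbb N$, initially zero. From lowest to highest, the registers are

$$f_1,\ [\xi_1],\ [\neg\xi_1],\ \dots,\ f_h,\ [\xi_h],\ [\neg\xi_h].$$

A failed zero test, or a decrement of a zero register, blocks the execution.

The routine $\mathrm{check}_i(a)$, for $a\in\{0,1\}$, treats first $[\neg\xi_i]$ and then $[\xi_i]$ as follows. If the literal is true when $\xi_i=a$, it decrements the register any number of times. In either case it then tests the register for zero.

Define programs $P_{h+1},\dots,P_1$.

* $P_{h+1}$: for each clause, choose one of its literals and increment that literal's register.
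* $P_i$, if $\mathsf Q_i=\exists$: run $P_{i+1}$, then $\mathrm{check}_i(0)$ or $\mathrm{check}_i(1)$.
* $P_i$, if $\mathsf Q_i=\forall$: run $P_{i+1}$, then do one of the following.
  * Run $\mathrm{check}_i(0)$, test $f_i=0$, increment $f_i$, and jump back to the start of $P_i$.
  * Run $\mathrm{check}_i(1)$, decrement $f_i$, and finish.

Started with $f_i=0$, a universal $P_i$ can finish only by executing $P_{i+1}$, $\mathrm{check}_i(0)$, $P_{i+1}$, $\mathrm{check}_i(1)$. Its text contains just one copy of $P_{i+1}$, so $P_1$ has linear size.

Suppose $P_i$ is started with $f_i$ and all higher registers zero. Downward induction on $i$ gives two facts.

1. A register is tested or decremented only when all higher registers are zero. If $P_i$ finishes, then $f_i$ and all higher registers are zero again.
2. An assignment to $\xi_1,\dots,\xi_{i-1}$ satisfies $\mathsf Q_i\xi_i\cdots\mathsf Q_h\xi_h\,\varphi$ if and only if $P_i$ can finish without incrementing the register of any literal that this assignment makes false.

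For the induction step in fact 2, note that $\mathrm{check}_i(a)$ can succeed exactly when the preceding execution of $P_{i+1}$ did not increment the literal made false by $\xi_i=a$.

So $\Phi$ is true if and only if $P_1$ can finish, and then all registers are zero. In any execution $P_{h+1}$ is entered at most $2^h$ times, so the registers stay below $\beta=2^he+1$.

Store the registers as the base-$\beta$ digits of a number $z<S:=\beta^{3h}$. Represent $z$ by the counters $(z,S-z)$, and use the program locations as states. The operations on digit $j$, for $0\le j<3h$, become:

* increment: add $(\beta^j,-\beta^j)$;
* decrement: add $(-\beta^j,\beta^j)$, which is possible exactly when $z\ge\beta^j$;
* zero test: subtract $S-\beta^j+1$ from the second counter and add it back, which is possible exactly when $z<\beta^j$.

By fact 1 and the bound on the registers, this simulation is exact. All numbers have polynomially many bits. The resulting 2-VASS has a run from its initial state with counters $(0,S)$ to its final state with counters $(0,S)$ if and only if $\Phi$ is true. ∎
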